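# Mapping degree counts poles: extendibility on infinitely connected domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Globevnik characterized holomorphic extendibility by nonnegativity of a mapping degree on finitely connected plane domains without isolated boundary points. We extend his theorem to countably connected domains. Among all bounded domains with an isolated boundary component, we determine exactly those for which it holds. On these domains we prove more: the least possible degree is minus the number of poles of the meromorphic extension, and is $-\infty$ if there is no such extension. This answers a question of Globevnik which, for continuous data, was open even on the disc.

## 1. Introduction

Let $D\subset\mathbb C$ be a bounded domain and let $f\in C(bD)$. Extend $f$ continuously to the sphere $\hat{\mathbb C}$. Call $h\in\mathcal O(D)$ *admissible* if $f-h$ is bounded away from zero near $bD$. Then $\deg(f-h)$ is the total winding number of $f-h$ along the oriented boundary of any sufficiently large smoothly bounded $D'\Subset D$. Neither notion depends on the extension of $f$ [G1]. Put
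$$\operatorname{def}(f)=\sup\{-\deg(f-h):h\text{ admissible}\}.$$

A *meromorphic extension* of $f$ is a meromorphic function $g$ on $D$ such that $g(z)\to f(p)$ as $z\to p$, for every $p\in bD$. Let $\operatorname{pol}(f)$ be its number of poles, with $\operatorname{pol}(f)=\infty$ if there is no such extension. Zeros and poles are always counted with multiplicity. Large constants $h$ give degree zero, so the argument principle yields
$$0\le\operatorname{def}(f)\le\operatorname{pol}(f).\tag{1}$$

### Previous results

The strongest converses to (1) that I know of are the following.

* If $D$ is finitely connected and has no isolated boundary points, then $\operatorname{def}(f)=0$ implies $\operatorname{pol}(f)=0$ (Globevnik [G1, Theorem 1.5]).
* In that statement, test functions $h\in A(D)=C(\overline D)\cap\mathcal O(D)$ suffice when $D$ is bounded by finitely many disjoint Jordan curves [G2]. More generally, they suffice when $\overline D$ is finitely connected and $D=\operatorname{int}\overline D$ [DHE].
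* For $D$ bounded by finitely many disjoint Jordan curves, $\operatorname{pol}(f)\le N$ if and only if $\deg(Pf+Q)\ge-N$ for all $P,Q\in A(D)$ with $Pf+Q\neq0$ on $bD$ [G3]. Globevnik asked whether one can take $P\equiv1$ ([G3, §5], [G4, §8]).
* Raghupathi and Yattselev [RY] proved that one can if $D$ is a disc, or a bi-Lipschitz conformal image of a disc, and $f$ is Hölder continuous with exponent greater than $1/2$.

### New results

A point $p\in bD$ is *essential* if $\{|z-p|\le r\}\setminus D$ has positive analytic capacity for every $r>0$. A component of $bD$ is *isolated* if it is open in $bD$.

**Theorem 1.** *Let $D$ be a bounded domain such that at least one component of $bD$ is isolated. The following are equivalent.*

(a) *Every point of $bD$ is essential.*

(b) *Every $f\in C(bD)$ with $\operatorname{def}(f)=0$ extends holomorphically through $D$.*

(c) *$\operatorname{def}(f)=\operatorname{pol}(f)$ for every $f\in C(bD)$.*

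**Corollary 2.** *If $D$ is bounded, has at most countably many boundary components, and has no isolated boundary points, then $\operatorname{def}(f)=\operatorname{pol}(f)$ for every $f\in C(bD)$.*

Countability cannot be omitted from Corollary 2. Let $\Delta$ be the unit disc and let $K\subset[0,\frac12]$ be a Cantor set. By Theorem 1, (b) fails for $\Delta\setminus K$ if $K$ has length zero. On the other hand, (c) holds if every nonempty relatively open subset of $K$ has positive length.

The next theorem answers Globevnik's question in full.

**Theorem 3.** *Let $D=\operatorname{int}\overline D$ be a bounded domain such that $\mathbb C\setminus\overline D$ has finitely many components. Let $f\in C(bD)$ and let $N\ge0$ be an integer. Then $\operatorname{pol}(f)\le N$ if and only if $\deg(f-h)\ge-N$ for every rational $h$ with poles off $\overline D$ such that $f-h\ne0$ on $bD$.*

The implication (b)⇒(a) is proved below for every bounded domain. I do not know whether its converse holds when no boundary component is isolated.

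**Method and credit.** Sections 2 and 3 continue $f$ meromorphically from a single boundary component. Sections 4 and 5 show that the continuation has the right values on the whole boundary.

Passing from winding numbers to valence, and then using normal families and a subharmonic extremal problem, are ideas found in [RY]. Our extremal problem is different because it has to give a local conclusion. The factor $(1+J)^2$ in Lemma 4 is a device of de Leeuw and Rudin [dLR]. Section 4 uses Vitushkin localization in the spirit of [GG].

For bounded measurable $\varphi$ on $D$ we write
$$\mathcal C\varphi(z)=\frac1\pi\int_D\frac{\varphi(\zeta)}{z-\zeta}\,dA(\zeta).$$
This function is continuous on $\mathbb C$ and satisfies $\bar\partial\mathcal C\varphi=\varphi$ on $D$. Also $\|\mathcal C\varphi\|_\infty\le C\|\varphi\|_{L^3(D)}$.

## 2. Two lemmas on the disc

Let $\mathbb T=b\Delta$. For $f\in L^\infty(\mathbb T)$ put
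$$f_+(z)=\sum_{j\ge0}\hat f(j)z^j\quad(|z|<1),\qquad f_-(z)=\sum_{j\ge1}\hat f(-j)z^{-j}\quad(|z|>1).$$
The Poisson integral of $f$ is $\mathcal Hf(z)=f_+(z)+f_-(1/\bar z)$. For $u\in C(\overline\Delta)$ we have
$$\mathcal H(uf)-u\,\mathcal Hf\to0\quad\text{as }|z|\to1.\tag{2}$$
Call $h\in\mathcal O(\Delta)$ *$\mathbb T$-admissible for $f$* if $\mathcal Hf-h$ is bounded away from zero near $\mathbb T$. We write "wind" for the winding number along $|z|=r$, with $r<1$ close to $1$.

The first lemma replaces the general position argument that requires Hölder continuity in [RY].

**Lemma 4.** *Let $f\in L^\infty(\mathbb T)$, let $Q$ be a polynomial of degree at most $d$, and let $n\ge1$. Suppose that $E=z^{-d}(f_-+Q)$ is not identically zero and has at least $d+n$ zeros in $\hat{\mathbb C}\setminus\overline\Delta$. Then $k=f_+-Q$ is a locally uniform limit on $\Delta$ of $\mathbb T$-admissible functions $h$ with $\operatorname{wind}(\mathcal Hf-h)=-n$.*

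*Proof.* The $H^2$ function $\overline{E(1/\bar z)}$ has zeros $a_1,\dots,a_{d+n}\in\Delta$. Factor it as $BJO$, where $B=\prod(z-a_i)/(1-\bar a_iz)$, $O$ is outer, and $J$ is either $1$ or a nonconstant inner function. Put $b=\prod(1-\bar a_iz)$. Almost everywhere on $\mathbb T$,
$$f-k=z^dE=z^{-n}(b/\bar b)\,\bar J\,\bar O.$$
The function $w=O(1+J)^2/b^2$ belongs to $H^2$ and has no zeros in $\Delta$. Moreover,
$$\rho:=z^nw(f-k)=|O|^2|1+J|^2/|b|^2$$
is integrable and positive almost everywhere.

Let $r_\nu\uparrow1$, $w_\nu(z)=w(r_\nu z)$ and $\varphi_\nu=\operatorname{Re}(z^nw_\nu f)$. In $L^1(\mathbb T)$,
$$\varphi_\nu-\rho\to\operatorname{Re}(z^nwk).\tag{3}$$
Since $wk\in H^1$, this limit annihilates the space $V$ of real trigonometric polynomials of degree less than $n$. The form $\int\rho\,\tau\tau'$ is positive definite on $V$. Hence there are $\tau_\nu\in V$ with $\tau_\nu\to0$ such that, for
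$$\rho_\nu=(\rho+1/\nu)(1+\tau_\nu),$$
the function $\varphi_\nu-\rho_\nu$ annihilates $V$. We have $\rho_\nu\to\rho$ in $L^1$, and $\rho_\nu\ge1/(2\nu)$ for large $\nu$.

Define
$$k_\nu(z)=2\sum_{j\ge n}\widehat{(\varphi_\nu-\rho_\nu)}(j)\,z^{j-n},\qquad h_\nu=k_\nu/w_\nu.$$
By (3), $k_\nu\to wk$ locally uniformly, so $h_\nu\to k$. Also $\operatorname{Re}(z^nk_\nu)=\mathcal H(\varphi_\nu-\rho_\nu)$. By (2), for each fixed large $\nu$,
$$\operatorname{Re}\bigl(z^nw_\nu(\mathcal Hf-h_\nu)\bigr)=\mathcal H\rho_\nu+o(1)\ge\frac1{4\nu}$$
near $\mathbb T$. Since $w_\nu$ is continuous and zero-free on $\overline\Delta$, the lemma follows. ∎

The second lemma is a classical result of Montel.

**Lemma 5.** *Fix $a\ne b$, an integer $p\ge0$, and $C>0$. Consider the functions $\varphi\in\mathcal O(\Delta)$ that take each of $a,b$ at most $p$ times and whose Taylor coefficients of orders $0,\dots,p$ are bounded by $C$. They are uniformly bounded on $|z|\le\frac12$.*

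*Proof.* Given a sequence $\varphi_\nu$ of such functions, pass to a subsequence whose $a$-points and $b$-points converge in $\overline\Delta$. Choose a circle $|z|=r\in(\frac12,1)$ that avoids the limits. By Montel's theorem on omitted values, a further subsequence is either bounded on this circle or tends to infinity uniformly on it.

In the second case, let $T_\nu$ be the Taylor polynomial of $\varphi_\nu$ of order $p$. By Rouché's theorem, $\varphi_\nu-a$ eventually has as many zeros in $|z|<r$ as $\varphi_\nu-T_\nu$. That number is at least $p+1$, which is impossible. ∎

## 3. A local continuation theorem

**Theorem 6.** *Let $f\in L^\infty(\mathbb T)$, let $L\subset\Delta$ be compact with connected complement, let $\varepsilon>0$, and let $N\ge0$ be an integer. Suppose that*
$$\operatorname{wind}(\mathcal Hf-h)\ge-N$$
*for every $\mathbb T$-admissible $h$ with $|h|<\varepsilon$ on $L$. Then there is a meromorphic function $g$ on $\Delta\setminus L$ such that $g-\mathcal Hf\to0$ as $|z|\to1$.*

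*Proof.* It suffices to continue $f_-$ meromorphically to $\hat{\mathbb C}\setminus L$. Indeed, the continuation has no poles on $\mathbb T$, because $f_-(1/z)\in H^2$. So $g=f_++f_-$ satisfies
$$g(z)-\mathcal Hf(z)=f_-(z)-f_-(1/\bar z)\to0.$$

We may assume $f_-\not\equiv0$. We may also assume $L\ne\emptyset$, since the empty case follows by applying the result to two different one-point sets.

By Hilbert's lemniscate theorem [R, §5.5], $L$ is a decreasing intersection of sets
$$X=\{|P|\le1\}\subset\Delta,$$
where $P$ is a nonconstant polynomial with $|P|<1$ on $L$. These sets have connected complements. It therefore suffices to fix one such $P$ and continue $f_-$ to $\hat{\mathbb C}\setminus X$.

**Step 1: a uniform bound.** Choose a polynomial $Q$, of degree at most $d$, with $|f_+-Q|<\varepsilon/4$ on $L$. Define a linear map from $A(\Delta)$ to the Hilbert space $L^2(X,dA)\oplus L^2(X,dA)\oplus\mathbb C^N$ by
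$$\Theta u=\Bigl(u,\ (uf)_+,\ \bigl(\widehat{uf}(-j)\bigr)_{j=1}^N\Bigr).$$
Let $\mathcal U$ be the set of invertible $u\in A(\Delta)$ with $\|\Theta u-\Theta1\|<\eta$. Since $L\subset\operatorname{int}X$, we can fix $\eta>0$ so small that every $u\in\mathcal U$ satisfies
$$|u|\ge\tfrac12,\qquad|(uf)_+-Q|<\varepsilon/3\qquad\text{on }L.$$

For $u\in\mathcal U$ put $G_u=(uf)_-$ and $E_u=z^{-d}(G_u+Q)$. Since $u$ is invertible and $f\notin H^\infty$, we have $G_u\not\equiv0$. For $c\in\{0,\varepsilon/8\}$,
$$|(uf)_+-Q-cz^d|\le\tfrac{11}{12}\,\varepsilon\,|u|\quad\text{on }L.$$

Suppose $E_u+c$ had more than $d+N$ zeros in $\hat{\mathbb C}\setminus\overline\Delta$. Lemma 4, applied to $uf$ and $Q+cz^d$, would give an $h$ that is $\mathbb T$-admissible for $uf$, with winding number $-N-1$ and with $|h/u|<\varepsilon$ on $L$. By (2), $h/u$ would contradict the hypothesis.

Thus $E_u(1/z)$ takes each of the values $0$ and $-\varepsilon/8$ at most $d+N$ times in $\Delta$. Its Taylor coefficients through order $d+N$ are bounded on $\mathcal U$. By Lemma 5 there is an $M$ such that all the $G_u$ belong to the compact family
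$$\mathcal G=\{G\in\mathcal O(\{|z|>2\}):\ |G|\le M,\ G(\infty)=0\}.$$

For $G\in\mathcal G$ and $v$ holomorphic near $\{|z|\le3\}$, set
$$\ell_G(v)=\frac1{2\pi i}\int_{|z|=3}vG\,dz,\qquad S_Gv(x)=\ell_G\!\left(\frac{v(z)-v(x)}{z-x}\right)\quad(x\in X),$$
$$[v]_G=\max_X|v|+\max_X|S_Gv|+\sum_{j=0}^{N-1}|\ell_G(z^jv)|.$$
For a polynomial $v$, the Cauchy integral formulas give
$$\widehat{vuf}(-j-1)=\ell_{G_u}(z^jv)\quad(j\ge0),\qquad (vuf)_+=v\,(uf)_++S_{G_u}v.$$
Hence there is a constant $C_0$ such that
$$\|\Theta(uv)\|\le C_0[v]_{G_u}\qquad(u\in\mathcal U,\ v\text{ a polynomial}).\tag{4}$$
The linear functional $\lambda(u)=\widehat{uf}(-N-1)$ is bounded on $\mathcal U$, say by $M_1$.

**Step 2: an extremal problem.** Fix an integer $l$ with $0\le l<\deg P$. Put
$$c_n(G)=\ell_G(z^lP^n),\qquad \Phi_{n,m}(G)=\frac1{nm}\log\left|\det\bigl(c_{n+a+b}(G)\bigr)_{a,b=0}^{m-1}\right|.$$
Let $R=\max_{|z|=3}|P|>1$. Then $|c_n(G)|\le CR^n$ on $\mathcal G$. Consequently $\Phi_{n,m}\le B:=1+\log R$ on $\mathcal G$ for $n\ge n_0(m)$.

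Choose $\Lambda$ with $\Lambda\eta^2/4>B+M_1^2$. For $0<\delta<1$ let $C_\delta=C_0\sqrt{\Lambda/\delta}$. Let $\mathcal G_\delta$ be the set of $G\in\mathcal G$ such that
$$|\ell_G(z^Nv)|\le C_\delta[v]_G\quad\text{for all polynomials }v.\tag{5}$$
This set does not depend on $n$ or $m$.

*Claim. If $n\ge n_0(m)$ and $\Phi_{n,m}(f_-)\ge0$, then there is a $G\in\mathcal G_\delta$ with*
$$\Phi_{n,m}(f_-)\le\Phi_{n,m}(G)+\delta M_1^2.\tag{6}$$

To prove this, consider on $\mathcal U$ the function
$$\psi(u)=\Phi_{n,m}(G_u)+\delta|\lambda(u)|^2-\Lambda\|\Theta u-\Theta1\|^2.$$
It is bounded above, and $\psi(1)\ge\Phi_{n,m}(f_-)\ge0$. Take a maximizing sequence $u_\nu$ with $\psi(u_\nu)\ge\psi(1)$. The choice of $\Lambda$ gives $\|\Theta u_\nu-\Theta1\|\le\eta/2$. After passing to a subsequence, $G_{u_\nu}\to G\in\mathcal G$, and (6) holds.

Fix a polynomial $v$. By (4), the vectors $\Theta(u_\nu v)$ are bounded. So there is a $t_0>0$, independent of $\nu$, such that $u_\nu(1+tv)\in\mathcal U$ for $|t|\le t_0$.

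The determinant in $\Phi_{n,m}(G_{u_\nu(1+tv)})$ is a polynomial in $t$, so the logarithm of its modulus is subharmonic. Averaging $\psi(u_\nu(1+tv))$ over $|t|=t_0$ gives
$$\sup_{\mathcal U}\psi\ \ge\ \psi(u_\nu)+t_0^2\Bigl(\delta|\lambda(u_\nu v)|^2-\Lambda\|\Theta(u_\nu v)\|^2\Bigr).$$
Let $\nu\to\infty$ and use (4). The result is (5), which proves the claim.

**Step 3: the determinants on $\mathcal G_\delta$.** Let $G\in\mathcal G_\delta$. By (5) and the Hahn–Banach theorem, there are measures $\alpha,\beta$ on $X$ and numbers $a_j$, all of norm at most $C_\delta$, such that
$$\ell_G(z^Nv)=\int v\,d\alpha+\int S_Gv\,d\beta+\sum_{j<N}a_j\ell_G(z^jv)$$
for all polynomials $v$. By approximation this also holds for $v(z)=1/(\zeta-z)$ with $|\zeta|>3$.

For this $v$ we have $S_Gv(x)=G(\zeta)/(\zeta-x)$. Also $\ell_G(z^jv)-\zeta^jG(\zeta)$ is a polynomial in $\zeta$ of degree less than $j$, with coefficients bounded uniformly on $\mathcal G$. Therefore $A_0G=A_1$, where
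$$A_0(\zeta)=\zeta^N-\sum_{j<N}a_j\zeta^j-\int\frac{d\beta(x)}{\zeta-x},$$
and $A_1$ is $\int(\zeta-x)^{-1}d\alpha(x)$ plus a polynomial of degree less than $N$ with uniformly bounded coefficients.

The functions $A_1$ are locally uniformly bounded on the connected set $\mathbb C\setminus X$. The functions $A_0$ lie in a compact subset of $\mathcal O(\mathbb C\setminus X)$, on which $A_0(\zeta)/\zeta^N\to1$ uniformly as $\zeta\to\infty$.

Fix $\sigma>1$. Each member of this compact set is zero-free on some smooth lemniscate $\{|P|=\sigma'\}$ with $1<\sigma'<\sigma$. Nearby members are uniformly bounded below on the same lemniscate and have the same number of zeros outside it. A finite covering therefore gives constants $k$ and $C$, and a finite list of values $\sigma'$, with the following property. For each $A_0$ there is a $\sigma'$ in the list such that

* $|A_0|\ge1/C$ on $\{|P|=\sigma'\}$;
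* $A_0$ has at most $k$ zeros $\zeta_j$ in $\{|P|>\sigma'\}$, and they satisfy $|\zeta_j|\le C$.

Here $k$ and $C$ depend on $\delta$ and $\sigma$, but not on $G$, $n$ or $m$.

Let $s(t)=\sum s_jt^j$ be the monic polynomial of degree $k$ whose roots are the numbers $P(\zeta_j)$, with additional roots at $0$ if necessary. Then $s(P)A_1/A_0$ is holomorphic on $\{\zeta\in\mathbb C:|P|\ge\sigma'\}$. Moving the contour to the lemniscate gives
$$\Bigl|\sum_{j=0}^ks_jc_{n+j}(G)\Bigr|=\bigl|\ell_G(z^lP^ns(P))\bigr|\le C'\sigma^n\qquad(n\ge0).$$

Let $m>k$. For $b=m-1,\dots,k$, replace column $b$ of the Hankel matrix by the combination of columns $b-k,\dots,b$ with coefficients $s_0,\dots,s_k$. This does not change the determinant. Hence its modulus is at most $C_mR^{kn}\sigma^{(m-k)n}$, uniformly on $\mathcal G_\delta$. Together with the claim, this gives
$$\limsup_{n\to\infty}\Phi_{n,m}(f_-)\le\frac km\log R+\log\sigma+\delta M_1^2.$$
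Let $m\to\infty$, and then let $\sigma\downarrow1$ and $\delta\downarrow0$. We obtain
$$\limsup_{m\to\infty}\ \limsup_{n\to\infty}\Phi_{n,m}(f_-)\le0.\tag{7}$$

**Step 4: continuation.** Hadamard's theorem [H] says the following. Suppose $\sum c_nt^n$ has positive radius of convergence. Let $r_j\in(0,\infty]$ be the radius of the largest disc about $0$ to which it continues meromorphically with at most $j$ poles. Then
$$\limsup_{n\to\infty}\bigl|\det(c_{n+a+b})_{a,b=0}^{m-1}\bigr|^{1/n}=(r_0r_1\cdots r_{m-1})^{-1}.$$
For $c_n=c_n(f_-)$, inequality (7) forces $\sup_jr_j\ge1$. So each of the series
$$F_l(t)=\sum_{n\ge0}\ell_{f_-}(z^lP^n)\,t^n$$
continues meromorphically to $|t|<1$.

Write $(P(\zeta)-P(z))/(\zeta-z)=\sum_lb_l(\zeta)z^l$, with polynomials $b_l$. For large $\zeta$,
$$f_-(\zeta)=\ell_{f_-}\Bigl(\frac1{\zeta-z}\Bigr)=\sum_l\frac{b_l(\zeta)}{P(\zeta)}\,F_l\Bigl(\frac1{P(\zeta)}\Bigr).$$
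The right side is meromorphic on $\{|P|>1\}$. ∎

## 4. Boundary values

We use a standard fact of plane topology. If $\{p\}$ is a component of $\hat{\mathbb C}\setminus D$, then there are arbitrarily small Jordan domains $U\ni p$ with $bU\subset D$. For such $U$, the set $U\cap D$ is connected.

**Proposition 7.** *Let $D$ be a bounded domain all of whose boundary points are essential, and let $f\in C(bD)$. Let $\mathcal B$ be the set of bounded admissible $h$ with $\deg(f-h)=0$. Suppose $g$ is meromorphic on $D$ and $g-h$ has at most $N$ zeros for each $h\in\mathcal B$. Then $g$ is a meromorphic extension of $f$ with at most $N$ poles.*

*Proof.* All large constants belong to $\mathcal B$. Near a pole of order $m$, the function $g$ takes every large value $m$ times. So $g$ has at most $N$ poles.

Choose $h_0\in\mathcal B$ that maximizes the number of zeros of $g-h_0$. By Hurwitz's theorem:

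> $(*)$ There are no $h_\nu\in\mathcal B$ and $z_\nu\in D$ such that $h_\nu\to h_0$ locally uniformly, $z_\nu\to bD$, and $g(z_\nu)=h_\nu(z_\nu)$.

Adding small constants to $h_0$, we see from $(*)$ that $g-h_0$ is bounded away from zero near $bD$. Let $q$ be the monic polynomial with the same zeros as $g-h_0$. Then
$$S=\frac q{g-h_0}\qquad\text{and}\qquad Sg=q+Sh_0$$
belong to $H^\infty(D)$. Fix $p\in bD$ and put $W=S^2(g-f(p))\in H^\infty(D)$.

Say that a bounded sequence $\kappa_\nu$ in $H^\infty(D)$ *concentrates at $p$* if it tends to zero uniformly outside each neighbourhood of $p$.

**Step 1: $\|W\kappa_\nu\|_\infty\to0$ for every such sequence.** Otherwise, along a subsequence, there are points $z_\nu\to p$ at which both $|W|$ and $|\kappa_\nu|$ are bounded below.

Since $|W|\le C|S|$, the values $g(z_\nu)$ are bounded. Since $S$ is bounded, they stay away from $f(p)$. The values $h_0(z_\nu)$ are also bounded and eventually stay away from $f(p)$, by admissibility. So there is a bounded sequence $t_\nu\in\mathbb C$ such that
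$$h_\nu=f(p)+(h_0-f(p))e^{t_\nu\kappa_\nu}$$
satisfies $h_\nu(z_\nu)=g(z_\nu)$ for large $\nu$. Now
$$e^{-t_\nu\kappa_\nu}(f-h_\nu)=f-h_0+(f-f(p))(e^{-t_\nu\kappa_\nu}-1),$$
and the last term tends to zero uniformly on $D$. Hence $h_\nu\in\mathcal B$ for large $\nu$. This contradicts $(*)$.

**Step 2: $W(z)\to0$ as $z\to p$.** Suppose first that the component of $\hat{\mathbb C}\setminus D$ containing $p$ is not a point. It then contains nondegenerate continua $E_\nu\ni p$ shrinking to $p$. Let $\kappa_\nu$ map the unbounded component of $\hat{\mathbb C}\setminus E_\nu$ conformally onto $\Delta$, with $\kappa_\nu(\infty)=0$. For large $\nu$ this component contains $D$.

By the Schwarz lemma, $\kappa_\nu$ concentrates at $p$. Since $|\kappa_\nu(z)|\to1$ as $z\to p$,
$$\limsup_{z\to p}|W(z)|\le\|W\kappa_\nu\|_\infty\to0.$$

Now suppose that $\{p\}$ is a component. Choose nested Jordan domains $U_\nu$ as above, shrinking to $p$. Since the sets $U_\nu\cap D$ are connected, the cluster set of $W$ at $p$ is connected.

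Take smooth functions $0\le\varphi_\nu\le1$, supported in $|z-p|<1/\nu$, equal to $1$ near $p$, and with $|\nabla\varphi_\nu|\le C\nu$. The functions
$$\kappa_\nu=\varphi_\nu W-\mathcal C(W\bar\partial\varphi_\nu)$$
are holomorphic on $D$. The second term is bounded by $C\min\{1,1/(\nu|z-p|)\}$, so they concentrate at $p$.

Put $\gamma_\nu=\mathcal C(W\bar\partial\varphi_\nu)(p)$. By Step 1, each cluster value $\beta$ of $W$ at $p$ satisfies $\beta(\beta-\gamma_\nu)\to0$. So there is at most one nonzero cluster value. By connectedness, $W$ has a limit $\beta$ at $p$.

Since $p$ is essential, the compact set $U_\nu\setminus D$ has positive analytic capacity. Its complement in $\hat{\mathbb C}$ therefore carries a holomorphic function $\kappa_\nu'$ with $\kappa'_\nu(\infty)=0$ and $\sup|\kappa_\nu'|=1$. These functions concentrate at $p$ by the Schwarz lemma. By the maximum principle, $\sup_{U_\nu\cap D}|\kappa_\nu'|=1$. Step 1 now gives $\beta=0$.

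**Step 3: $g$ is bounded near $bD$.** Since $q(p)\ne0$ and $h_0$ is bounded, Step 2 shows that every cluster value of $g$ at any $p\in bD$ is either $f(p)$ or $\infty$.

Fix $M>\max_{bD}|f|$. Then $\{|g|=M\}$ is compact in $D$. Let $V=\{z\in D:|g(z)|>M\}$, and suppose that $p\in\overline V\cap bD$. Take a disc $U$ about $p$ that misses $\{|g|=M\}$ and the poles of $g$. Define $s=1/g$ on $U\cap V$ and $s=0$ on $U\setminus V$.

The function $s$ is continuous. Indeed, $U\cap bV\subset bD$, and at these points $g\to\infty$ along $V$. It is also holomorphic off its zero set, so it is holomorphic on $U$ by Radó's theorem. It is not identically zero and it vanishes on $U\setminus D$. Hence $p$ is an isolated point of $\mathbb C\setminus D$, and is not essential. This contradiction completes the proof. ∎

## 5. Proofs of Theorem 1 and Corollary 2

The implication (c)⇒(b) is trivial.

### (a)⇒(c)

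By (1), we may assume $N=\operatorname{def}(f)<\infty$, and we must prove $\operatorname{pol}(f)\le N$.

Let $\Gamma$ be an isolated component of $bD$. By (a), it is not a point. It is the boundary of a component $K$ of $\hat{\mathbb C}\setminus D$. The domain $\Omega=\hat{\mathbb C}\setminus K$ is simply connected, and $\Omega\setminus D$ is compact because $\Gamma$ is isolated.

Use a Riemann map to identify $\Omega$ with $\Delta$. Then $D$ becomes $\Delta\setminus L$, where $L$ is compact with connected complement, and $f$ becomes a bounded continuous function on $\Delta$. The domain $\Omega$ is regular for the Dirichlet problem. Transplanting the solution with data $f|_\Gamma$ gives $f^*\in L^\infty(\mathbb T)$ such that
$$f-\mathcal Hf^*\to0\quad\text{as }|z|\to1.$$
For admissible $h$, the degree of $f-h$ is $\operatorname{wind}(f-h)$ minus the winding number of $f-h$ along a cycle closely surrounding $L$.

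**Construction of $g$.** Fix a constant $c$ with $|c|\ge\sup|f|+2$. Let $h\in\mathcal O(\Delta)$ be $\mathbb T$-admissible for $f^*-c$, with $|h|<1$ on $L$. Then $c+h$ is admissible on $D$, and $L$ contributes nothing to the degree. So
$$\operatorname{wind}(\mathcal Hf^*-c-h)\ge-N.$$
Apply Theorem 6 to $f^*-c$ and add $c$ to the resulting function. We obtain a meromorphic function $g$ on $\Delta\setminus L$ with $g-f\to0$ at $\mathbb T$.

We claim that for every admissible $h$,
$$\#\{\text{zeros of }g-h\text{ in }D\}\le N+\deg(f-h).\tag{8}$$
Once (8) is known, Proposition 7, applied on the original domain, completes the proof.

**Proof of (8).** The function $F=g-h$ is bounded away from zero near $\mathbb T$, and $\operatorname{wind}F=\operatorname{wind}(f-h)$. Let $q$ be a monic polynomial whose zeros are $m$ of the zeros of $F$. We shall change $h$ so as to lower the degree by $m$.

Let $L_1$ be the union of $L$ and the poles of $g$. If this set is empty, let $L_1$ instead be one point of $\Delta$ at which $q\ne0$. Then $L_1$ is compact in $\Delta$ and has connected complement.

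Choose a smoothly bounded compact set $Y\subset\Delta\setminus q^{-1}(0)$ with connected complement and with $L_1\subset\operatorname{int}Y$. The function $q$ has a holomorphic logarithm near $Y$. By Runge's theorem there are polynomials $p_\nu$ such that
$$u_\nu=qe^{-p_\nu}\to1\quad\text{uniformly on }Y.$$

Taking Cauchy integrals over $bY$, decompose
$$(u_\nu-1)F=k_\nu+e_\nu,\qquad k_\nu\in\mathcal O(\Delta),\quad e_\nu\in\mathcal O(\hat{\mathbb C}\setminus L_1),\quad e_\nu(\infty)=0.$$
The left side tends to zero uniformly on $bY$. So $k_\nu\to0$ locally uniformly on $\operatorname{int}Y$, and $e_\nu\to0$ locally uniformly off $Y$.

Let $r_\nu$ be the polynomial of degree less than $m$ for which $e_\nu+r_\nu$ vanishes at the zeros of $q$, with multiplicity. Then $r_\nu\to0$. The function
$$k_\nu-r_\nu=(u_\nu-1)F-(e_\nu+r_\nu)$$
vanishes at the same zeros. Hence $d_\nu=(k_\nu-r_\nu)/u_\nu$ is holomorphic on $\Delta$. It tends to zero uniformly on a neighbourhood of $L$, and
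$$F-d_\nu=\frac{F+e_\nu+r_\nu}{u_\nu}.$$

For large $\nu$, the right side is bounded away from zero near $\mathbb T$ and has winding number $\operatorname{wind}F-m$. The contribution of $L$ is unchanged, because $d_\nu$ is small near $L$. Thus $h+d_\nu$ is admissible and
$$-N\le\deg(f-h-d_\nu)=\deg(f-h)-m.$$
This proves (8).

### (b)⇒(a)

Suppose $p\in bD$ is not essential. Compact sets of analytic capacity zero are totally disconnected and are removable for bounded holomorphic functions. So there is a Jordan domain $U\ni p$ with $bU\subset D$ such that $E=U\setminus D\subset bD$ is removable. The bounded domain $D'=D\cup U$ has boundary $bD\setminus E$.

Let $f=1$ on $E$ and $f=0$ on $bD'$. This function is continuous on $bD$. A holomorphic extension would be holomorphic on $D'$ and vanish on $bD'$, so it would vanish identically. Hence there is none.

Let $h$ be admissible. Then $1/(h-1)$ is bounded near $E$. So $h$ extends meromorphically to $D'$, with a finite number $m$ of poles, all in $E$, and $h-1$ has no zeros near $E$.

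The set $E$ contributes $m$ to $\deg(f-h)$. The rest of the boundary contributes $Z-m$, where $Z$ is the number of zeros of $h$ in $D'$. Thus $\deg(f-h)=Z\ge0$. So $\operatorname{def}(f)=0$, and (b) fails. ∎

### Proof of Corollary 2

The space of components of $bD$ is compact, Hausdorff and countable. By Baire's theorem it has an isolated point, so $bD$ has an isolated component.

Suppose $p\in bD$ is not essential. Then some open disc $U$ about $p$ contains no nondegenerate continuum of $bD$. Every component of $bD$ that meets $U$ is therefore a point. So $U\cap bD$ is nonempty, countable and locally compact. It has an isolated point, contrary to the hypothesis. Hence (a) holds and Theorem 1 applies. ∎

## 6. Proof of Theorem 3

The set $\hat{\mathbb C}\setminus D$ is the closure of $\hat{\mathbb C}\setminus\overline D$. It therefore has finitely many components $K_j$, each with nonempty interior. So Corollary 2 applies to $D$. By Mergelyan's theorem, rational functions with poles off $\overline D$ are dense in $A(D)$.

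It remains to show that every admissible $h$ can be replaced by an admissible element of $A(D)$ that gives the same degree. For the disc, $h(rz)$ with $r$ close to $1$ does this. In general we use two known properties of the domains in Theorem 3.

1. Every function in the closed unit ball of $H^\infty(D)$ is a pointwise limit of a sequence in the closed unit ball of $A(D)$ [Ga, Chapters VI and VIII].
2. For $G\in C(\overline D)$, we have $\operatorname{dist}(G,A(D))=\operatorname{dist}(G,H^\infty(D))$ in the supremum norm on $D$ [DGG].

**Factorization.** Let $F=f-h$, with $|F|\ge\delta>0$ near $bD$. Approximate $f$ by a smooth function $f_0$, and put
$$f_1=f_0-\mathcal C(\mathbf 1_{D\setminus K}\,\bar\partial f_0)$$
for a large compact $K\subset D$. We can arrange that $|f-f_1|<\delta/2$ on $\overline D$. Then, near $bD$, the function $F_1=f_1-h$ is holomorphic and $|F_1/F-1|\le\frac12$.

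Consider a thin ring domain in $D$ adjoining $K_j$. There $F_1=\mu_j^{n_j}e^{b}$, where $b$ is holomorphic, $n_j$ is an integer, and $\mu_j$ is a Möbius map with its pole in $\operatorname{int}K_j$ and its zero on the other side of the ring. By Cauchy integrals, $b$ is the sum of a function $a_j\in\mathcal O(\hat{\mathbb C}\setminus K_j)$ and a function holomorphic near $K_j$.

Put $a=\sum a_j$ and $v=e^{-a}$. Then $\omega=vF_1$ extends continuously and without zeros to $bD$. It follows that $v$ and $vh$ are bounded on $D$. After adding a constant to $a$, we may assume $\operatorname{Re}a\ge0$.

Let $\sigma=\omega/|\omega|$. Near $bD$, the values of $vF/\sigma=|\omega|F/F_1$ lie in a compact subset of the right half-plane. Hence $\deg F=\deg\sigma$, and there are $R,\eta>0$ such that
$$|vF-R\sigma|\le R-4\eta\quad\text{near }bD.\tag{9}$$

**Approximation.** For $t>0$, the function $a/(1+ta)$ takes values in the closed disc with diameter $[0,1/t]$. Apply property 1, rescaled to this disc, and let $t\to0$. A diagonal argument gives $\alpha_\nu\in A(D)$ with $\operatorname{Re}\alpha_\nu\ge0$ and $\alpha_\nu\to a$ locally uniformly. Put $v_\nu=e^{-\alpha_\nu}$. Then $|v_\nu|\le1$ and $v_\nu\to v$ pointwise.

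Choose a smooth $f_2$ with $|f-f_2|<\eta$ on $\overline D$, and write $Tw=\mathcal C(w\,\bar\partial f_2)$. Then $Tv_\nu\to Tv$ uniformly. The function $k=Tv-v(f_2-h)$ belongs to $H^\infty(D)$, and (9) gives
$$|Tv-R\sigma-k|\le R-3\eta\quad\text{near }bD.$$

Take a continuous cutoff $0\le\theta\le1$ that equals $1$ near $bD$ and is supported where this estimate holds. Apply property 2 to $G=\theta(Tv-R\sigma)+(1-\theta)k$. We obtain $k'\in A(D)$ with
$$|Tv-R\sigma-k'|\le R-2\eta\quad\text{on }bD.$$

Finally, put $h_\nu=(v_\nu f_2-Tv_\nu+k')/v_\nu\in A(D)$. On $bD$,
$$v_\nu(f-h_\nu)-R\sigma=v_\nu(f-f_2)+(Tv_\nu-Tv)+(Tv-R\sigma-k').$$
For large $\nu$ the right side has modulus less than $R$. Therefore $f-h_\nu$ has no zeros on $bD$, and $\deg(f-h_\nu)=\deg\sigma=\deg(f-h)$. ∎

## References

[DGG] A. M. Davie, T. W. Gamelin and J. Garnett, *Distance estimates and pointwise bounded density*, Trans. Amer. Math. Soc. 175 (1973), 37–68.

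[DHE] *Degree and holomorphic extendibility*, Proc. Roy. Soc. Edinburgh Sect. A 143 (2013), 129–139.

[dLR] K. de Leeuw and W. Rudin, *Extreme points and extremum problems in $H_1$*, Pacific J. Math. 8 (1958), 467–485.

[Ga] T. W. Gamelin, *Uniform Algebras*, Prentice-Hall, 1969.

[GG] T. W. Gamelin and J. Garnett, *Distinguished homomorphisms and fiber algebras*, Amer. J. Math. 92 (1970), 455–474.

[G1] J. Globevnik, *Holomorphic extendibility and mapping degree*, arXiv:math/0606306.

[G2] J. Globevnik, *The argument principle and holomorphic extendibility*, J. Anal. Math. 94 (2004), 385–395.

[G3] J. Globevnik, *On meromorphic extendibility*, J. Math. Anal. Appl. 351 (2009), 285–290.

[G4] J. Globevnik, *The winding number of $Pf+1$ for polynomials $P$ and meromorphic extendibility of $f$*, arXiv:1202.1669.

[H] J. Hadamard, *Essai sur l'étude des fonctions données par leur développement de Taylor*, J. Math. Pures Appl. (4) 8 (1892), 101–186.

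[R] T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.

[RY] M. Raghupathi and M. Yattselev, *Meromorphic extendibility and rigidity of interpolation*, J. Math. Anal. Appl. 377 (2011), 828–833.
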